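\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\gq}{\nabla_{\!Q}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\diag}{\operatorname{diag}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[The Kusuoka--Stroock condition for rough equations]
{The Kusuoka--Stroock condition and boundedness of weak solutions of
infinitely degenerate equations with rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study local boundedness of weak solutions of quasilinear equations
with measurable coefficients, controlled by the matrix
$\diag(1,f_1(x)^2,\dots,f_{n-1}(x)^2)$. The $f_i$ are nondecreasing
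functions of $|x|$ and may vanish at $x=0$ at any rate. For $n=3$ we
find the exact condition for local boundedness. It is the condition by
which Kusuoka and Stroock, and later Koike, characterized
hypoellipticity of the smooth model operator. For
$\diag(1,1,f(x)^2)$ it reads $x\log f(x)\to0$. In every dimension, the
condition is necessary and an integral version of it is sufficient.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Our aim is to determine how fast the ellipticity of an equation
\begin{equation}\label{eq}
\operatorname{div}\big(A(X,u,\nabla u)\big)=0
\end{equation}
with rough coefficients can vanish on a hyperplane before its weak
solutions cease to be locally bounded. We work in an open set
$\Omega\subset\R^n$, $n=m+1\ge3$, and write $X=(x,y)$ with $x\in\R$ and
$y\in\R^m$. The degeneracy is described by
\begin{equation}\label{Q}
Q(X)=\diag\big(1,f_1(x)^2,\dots,f_m(x)^2\big),
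\end{equation}
where each $f_i:\R\to[0,1]$ is even, nondecreasing on $[0,\infty)$ and
positive for $x\ne0$. The $f_i$ need not be continuous.

Let $1<p<\infty$. We impose the homogeneous case of the structural
conditions of Monticelli, Rodney and Wheeden \cite{MRW}: for some
constant $a\ge1$, a.e. $X\in\Omega$ and all $(z,\xi)\in\R\times\R^n$,
\begin{equation}\label{struct}
\begin{cases}
(i)\quad A(X,z,\xi)=\sqrt{Q(X)}\,\tilde A(X,z,\xi),\\
(ii)\quad \xi\cdot A(X,z,\xi)\ge a^{-1}\big|\sqrt{Q(X)}\,\xi\big|^p,\\
(iii)\quad |\tilde A(X,z,\xi)|\le a\big|\sqrt{Q(X)}\,\xi\big|^{p-1}.
\end{cases}
\end{equation}
For $p=2$ this includes every linear equation
$\operatorname{div}(H(X)\nabla u)=0$ in which $H$ is a measurable
symmetric matrix with $c_1Q\le H\le c_2Q$, $c_1>0$. For each $p$ it
includes the model equation
\begin{equation}\label{model}
\partial_x\big(|u_x|^{p-2}u_x\big)+\sum_{i=1}^m f_i(x)^p\,
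\partial_{y_i}\big(|u_{y_i}|^{p-2}u_{y_i}\big)=0 .
\end{equation}

Put $\gq u=\sqrt Q\,\nabla u$. The space $W^{1,p}_Q(\Omega)$ is
obtained by completing the locally Lipschitz functions for which
$\|u\|_{L^p}+\|\gq u\|_{L^p}$ is finite. The closure in it of the
compactly supported Lipschitz functions $\Lip_0(\Omega)$ is
$(W^{1,p}_Q)_0(\Omega)$. We call $u\in W^{1,p}_Q(\Omega)$ a
\emph{weak subsolution} of \eqref{eq} if $A(X,u,\nabla u)$ is
measurable and
\[
\int_\Omega\nabla\varphi\cdot A(X,u,\nabla u)\,dX\le0
\qquad\text{whenever }0\le\varphi\in\Lip_0(\Omega),
\]
and a \emph{weak solution} if equality always holds.

\begin{defn}
The matrix $Q$ has the \emph{local boundedness property} for the
exponent $p$ if, for every open set $\Omega$ and every compact
$\Omega'\subset\Omega$, all weak subsolutions of all equations
\eqref{eq} subject to \eqref{struct} satisfy
\[
\esssup_{\Omega'}u\le C\,\|u_+\|_{L^p(\Omega)},
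\qquad C=C(Q,p,a,\Omega',\Omega).
\]
\end{defn}

If $u$ is a weak solution, then $-u$ solves an equation of the same
class, so the property gives a bound for $|u|$.

For smooth coefficients and $p=2$, the regularity of \eqref{model} is
well understood. Fedi\u\i\ \cite{F} proved that
$\partial_x^2+f(x)^2\partial_y^2$ is hypoelliptic in the plane however
flat $f$ is. Kusuoka and Stroock \cite{KS} discovered that a third
variable changes this: the operator
$\partial_x^2+\partial_{y_1}^2+f(x)^2\partial_{y_2}^2$ is hypoelliptic
if and only if
\begin{equation}\label{KS}
\lim_{x\to0}x\log f(x)=0 .
\end{equation}
See Morimoto \cite{M2} and Christ \cite{C} for analytic treatments.
Koike \cite{Ko} extended the criterion to two degenerate directions in
$\R^3$ by means of the functional
\[
\mu_f(t)=\sup_{0<\rho<t}\rho\,f(t-\rho),\qquad t>0.
\]
If we set $\mu_i=\mu_{f_i}$ and $\mu=\max_i\mu_i$, his condition is
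\begin{equation}\label{K}
\lim_{t\to0^+}\mu(t)\log f_i(t)=0,\qquad i=1,\dots,m.
\end{equation}
The methods behind these results need smooth coefficients, and none of
the results will be used below.

For rough coefficients, Sawyer and Wheeden \cite{SW} developed an
axiomatic theory of linear subelliptic equations. In \cite{MRW},
Serrin's boundedness theorem \cite{S} was extended to degenerate
quasilinear equations. A basic point of \cite{MRW} is that doubling and
Poincar\'e inequalities are not needed: the work is done by a Sobolev
inequality for compactly supported functions and an accumulating
sequence of cutoff functions. That Sobolev inequality has a power gain,
and it fails if some $f_i$ vanishes to infinite order. Korobenko, Rios,
Sawyer and Shen \cite{KRSS1,KRSS2,KRSS3} entered the infinitely
degenerate regime by using an Orlicz gain instead; see also
\cite{CMR,K}. They consider $p=2$ and $Q=\diag(1,\dots,1,f(x)^2)$, with
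regularity assumptions on $f$. The strongest of their boundedness
theorems \cite{KRSS2} covers $f(x)=\exp(-|x|^{-\sigma})$ for
$\sigma<1$, and they show that this range of $\sigma$ is optimal when
$n\ge3$. To our knowledge, it has remained open whether \eqref{KS}
itself suffices for rough equations, and no counterpart of Koike's
theorem has been available. Our main result settles both questions in
$\R^3$, the setting of the smooth theorems.

\begin{thm}\label{main}
Let $n=3$ and $p\ge2$, and let $Q$ be any matrix of the form \eqref{Q}.
The following are equivalent:
\begin{itemize}
\item[(a)] condition \eqref{K} holds;
\item[(b)] $Q$ has the local boundedness property;
\item[(c)] every weak solution of \eqref{model}, in every open set, is
locally bounded.
\end{itemize}
The equivalence holds more generally for $n\ge3$ provided that, for
some $1\le k<m$,
\begin{equation}\label{two}
\begin{gathered}
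f_1=\dots=f_k=g,\qquad f_{k+1}=\dots=f_m=f,\qquad k\le p-1,\\
\text{and either }\ f\le g\ \text{ or }\ m-k\le p-1 .
\end{gathered}
\end{equation}
\end{thm}

The case $n=3$, $p\ge2$ is \eqref{two} with $k=m-k=1$. When \eqref{two}
is not assumed, we have the next result.

\begin{thm}\label{general}
Let $n\ge3$, $1<p<\infty$, and let $Q$ be any matrix of the form
\eqref{Q}.
\begin{itemize}
\item[(i)] $Q$ has the local boundedness property if
\begin{equation}\label{D}
\int_0^1|\log f_i(t)|\,d\mu(t)<\infty,\qquad i=1,\dots,m.
\end{equation}
\item[(ii)] If \eqref{K} fails, then \eqref{model} has a weak solution
in a cube centered at the origin which is essentially unbounded in
every neighborhood of the origin.
\end{itemize}
\end{thm}

Taking $k=1$ and $g=1$ in Theorem \ref{main}, so that $\mu(t)=t$, we
obtain the rough form of the Kusuoka--Stroock theorem.

\begin{cor}\label{corKS}
Let $n\ge3$ and $Q=\diag(1,1,f(x)^2,\dots,f(x)^2)$. The weak solutions
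of $\operatorname{div}(H\nabla u)=0$ are locally bounded for all
measurable symmetric matrices $H$ comparable to $Q$ if and only if
\eqref{KS} holds.
\end{cor}

For example, the corollary applies if
$\log f(x)=-1/\big(|x|\log\log(1/|x|)\big)$ near $0$. This function $f$
is flatter than every $\exp(-|x|^{-\sigma})$ with $\sigma<1$, and it
does not satisfy \eqref{D}.

Let $f^*=\max_if_i$. Since $d\mu\le f^*\,dt$ by Lemma \ref{koike}(i),
Theorem \ref{general} has the following consequence. For its last
assertion, note that there $\mu(t)=c\,t^{1+\theta}$ for small $t$.

\begin{cor}
For all $n\ge3$ and $1<p<\infty$, the local boundedness property holds
if $\int_0^1f^*|\log f_i|\,dx<\infty$ for each $i$. In particular:
\begin{itemize}
\item[(i)] it holds for $\diag(1,\dots,1,f(x)^2)$ whenever
$\log f\in L^1(0,1)$;
\item[(ii)] it holds if $f_i=\exp(-|x|^{-\sigma_i})$, for arbitrary
$\sigma_1,\dots,\sigma_m>0$;
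\item[(iii)] if near $0$ some of the $f_i$ equal $|x|^\theta$,
$\theta\ge0$, and the others equal $\exp(-|x|^{-\sigma})$, $\sigma>0$,
with both kinds present, then it holds exactly when $\sigma<1+\theta$.
\end{itemize}
\end{cor}

\begin{rem}
For $p=2$, $n\ge4$ and $Q=\diag(1,\dots,1,f(x)^2)$, we do not decide
the cases in which \eqref{KS} holds but $\log f\notin L^1(0,1)$. Unlike
\cite{MRW,KRSS2}, we treat only homogeneous equations.
\end{rem}

Our proof resembles that of \cite{MRW}, in that it relies only on
inequalities for compactly supported functions and on cutoff functions
measured by $\gq$. On a slab $\{|x|<t\}$ we use Hardy's inequality,
which does not involve the $f_i$. It absorbs any weight $\omega$ for
which $|\gq\omega|/\omega$ is a small multiple of $1/(t-|x|)$, and this
is how Koike's functional arises. We then carry an upper bound for $u$
along a sequence of slabs which accumulate at $\{x=0\}$, giving up some
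distance in the $y$ variables at each step.

To see the difficulty, consider Corollary \ref{corKS}. Going from $t$
to $t/2$ in one step uses a distance comparable to
$t\log(1/\mu_f(t/2))$, and the sum over dyadic $t$ leads to \eqref{D}.
This parallels Domar's argument for subharmonic functions \cite{Do}.
Condition \eqref{KS} says only that the terms of the sum tend to zero.
We therefore cut $[t/2,t]$ into $O(1/t)$ thin layers, across each of
which $\mu_f$ drops by a bounded factor. We show that a layer of
thickness $\delta$ uses only a distance $Ct(\delta/t)^\kappa$, with
$\kappa>0$. By H\"older's inequality the layers together use
$Ct^\kappa$, which is summable. Exponential weights in energy estimates
are due to Agmon \cite{A}. Gaining a small power of the distance to the
boundary from Hardy's inequality is a known device \cite{Da}, related
to Widman's hole filling \cite{W}.

\section{\textbf{Preliminary Definitions and Lemmas}}

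The letters $C,c$ denote positive constants depending only on $n,p,a$.
For $y\in\R^m$ we write $|y|=\max_i|y_i|$, and we put
\[
\nu(t)=\prod_{i=1}^m\mu_i(t).
\]

\subsection{Weak subsolutions}

Away from the null set $\{x=0\}$, the matrix $Q$ is locally uniformly
positive. An element $w$ of $W^{1,p}_Q(\Omega)$ therefore lies in
$W^{1,p}_{\rm loc}(\Omega\setminus\{x=0\})$, its gradient is the usual
one there, and $\nabla w=0$ a.e. on $\{w=0\}$. By dominated
convergence, $w\mapsto w_+$ is continuous on $W^{1,p}_Q(\Omega)$, and
$\gq w_+=\chi_{\{w>0\}}\gq w$. As $Q$ is bounded, multiplication by a
function in $\Lip_0(\Omega)$ is also continuous and obeys the product
rule. Finally, by \eqref{struct}, every nonnegative element of
$(W^{1,p}_Q)_0(\Omega)$ may serve as a test function.

\begin{lem}\label{energy}
Let $u$ be a weak subsolution in $\Omega$, let $\Psi$ be locally
Lipschitz, and let $w=(u-\Psi)_+$. Then for
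$0\le\eta\in\Lip_0(\Omega)$,
\begin{equation}\label{cacc}
\int\eta^p|\gq w|^p\le C\int w^p|\gq\eta|^p
+C\int_{\{w>0\}}\eta^p|\gq\Psi|^p .
\end{equation}
\end{lem}

\textbf{Proof:} Testing with $\eta^pw$ and using \eqref{struct}, we get
\[
a^{-1}\int_{\{w>0\}}\eta^p|\gq u|^p\le a\int_{\{w>0\}}
\big(\eta|\gq u|\big)^{p-1}\big(\eta|\gq\Psi|+pw|\gq\eta|\big).
\]
By Young's inequality, $\int_{\{w>0\}}\eta^p|\gq u|^p$ is at most the
right side of \eqref{cacc}. Since $\gq w=\gq u-\gq\Psi$ on $\{w>0\}$,
the lemma follows. $\qquad\Box$

By a \emph{box} with center $(x_0,y^0)$ and positive parameters
$r,\gamma_1,\dots,\gamma_m,\Lambda$ we mean a set
\[
B=\{|x-x_0|<r,\ |y_i-y_i^0|<r\gamma_i\text{ for all }i\}
\quad\text{on which}\quad\gamma_i\le f_i\le\Lambda\gamma_i
\text{ for all }i.
\]
Replacing $r$ by $r/2$ gives $\frac12B$. We need De Giorgi's classical
estimate with its dependence on $\Lambda$.

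\begin{lem}\label{local}
Let $B$ be a box, $0\le v\in W^{1,p}(B)$ and $\Theta\ge0$. Suppose that
\[
\int\eta^p|\gq(v-\lambda)_+|^p\le C\int(v-\lambda)_+^p|\gq\eta|^p
+C\Theta^p\int_{\{v>\lambda\}}\eta^p
\]
for all $\lambda\ge0$ and all $0\le\eta\in\Lip_0(B)$. Then
\[
\esssup_{\frac12B}v\le C\Lambda^n
\Big(\frac1{|B|}\int_Bv^p\Big)^{1/p}+r\Theta .
\]
\end{lem}

\textbf{Proof:} Rescale each coordinate so that $B$ becomes $(-1,1)^n$.
The Euclidean gradient in the new variables satisfies
$|\nabla w|\le r|\gq w|\le\Lambda|\nabla w|$. For $j\ge0$ let $B_j$ be
the concentric cube of half side $\frac12+2^{-j-1}$. Take
$\eta_j\in\Lip_0(B_j)$ with $0\le\eta_j\le1$, $\eta_j=1$ on $B_{j+1}$
and $|\nabla\eta_j|\le C2^j$. Given $L>r\Theta$, set
\[
\lambda_j=L(1-2^{-j}),\qquad Y_j=L^{-p}\int_{B_j}(v-\lambda_j)_+^p .
\]
Then $|B_j\cap\{v>\lambda_{j+1}\}|\le C2^{pj}Y_j$. Hence
$w_j=\eta_j(v-\lambda_{j+1})_+$ satisfies
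$\int|\nabla w_j|^p\le C\Lambda^p2^{pj}L^pY_j$. H\"older's inequality
and the Sobolev inequality $\|w_j\|_{pn/(n-1)}\le C\|\nabla w_j\|_p$
now give
\[
Y_{j+1}\le C\Lambda^p4^{pj}Y_j^{1+1/n}.
\]
Thus $Y_j\to0$ if $Y_0\le c\Lambda^{-np}$, and then $v\le L$ a.e. in
$\frac12B$. $\qquad\Box$

\subsection{Koike's functional}

For a function $f$ as in \eqref{Q} and $t>0$, define
\[
\delta_f(t)=\sup\{\rho\in(0,t):\ \rho f(t-\rho)\ge\mu_f(t)/2\}.
\]
We write $\delta_i=\delta_{f_i}$.

\begin{lem}\label{koike}
With $\delta=\delta_f(t)$, the following hold.
\begin{itemize}
\item[(i)] The function $\mu_f$ is convex, strictly increasing and
Lipschitz with constant $f(t)$ on $(0,t]$, and $0<\mu_f(t)\le tf(t)$.
\item[(ii)] $f(t-\rho)\le\mu_f(t)/\rho$ for $0<\rho<t$.
\item[(iii)] $f(t-\rho)\ge\mu_f(t)/(2\delta)$ for $0\le\rho<\delta$,
and $\mu_f(t)/2\le\delta\le t$.
\item[(iv)] $\mu_f(t-\rho)\le\mu_f(t)/2$ for $\delta/2\le\rho<t$.
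\item[(v)] $\mu_f(t-\rho)\ge\mu_f(t)/16$ for $0\le\rho\le7\delta/8$.
\end{itemize}
\end{lem}

\textbf{Proof:} Part (i) follows from the formula
$\mu_f(s)=\sup_{0<x<t}(s-x)_+f(x)$, valid for $s\le t$. Part (ii) is
the definition of $\mu_f$.

If $\rho<\delta$, there is $\rho'\in(\rho,\delta]$ with
$\rho'f(t-\rho')\ge\mu_f(t)/2$. As $f$ is monotone and at most $1$,
this gives (iii).

For (iv), consider $\rho'f(t-\rho-\rho')$ with $0<\rho'<t-\rho$. If
$\rho+\rho'>\delta$, this is less than $\mu_f(t)/2$ by the definition
of $\delta$. Otherwise $\rho'\le\rho$, and by (ii) it is at most
$\mu_f(t)\rho'/(\rho+\rho')\le\mu_f(t)/2$.

Finally, (iii) gives
$\mu_f(t-\rho)\ge(\rho'-\rho)\mu_f(t)/(2\delta)$ for
$\rho<\rho'<\delta$. Letting $\rho'\to\delta$ proves (v). $\qquad\Box$

The function $\mu$ inherits (i), with $f^*$ in place of $f$. For
$t\le1$ we have $\nu(t)\le\mu_i(t)\le\mu(t)\le1$ for each $i$.

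\subsection{A useful comparison function}

Given $\kappa\in(0,1)$ and $M\ge1$, define for $0<t\le1$ and $b\in\R$
\[
E_{t,b}(y)=\exp\Big(\frac{\kappa(|y|-b)}{\mu(t)}\Big),\qquad
\Psi_{t,b}=M+\mu(t)\big(E_{t,b}-1\big).
\]
We have $\Psi_{t,b}\ge M-1\ge0$ and
\begin{equation}\label{gradPsi}
|\gq\Psi_{t,b}|\le f^*E_{t,b}.
\end{equation}
For each real $z$, the function $\lambda\mapsto\lambda(e^{z/\lambda}-1)$
is nonincreasing on $(0,\infty)$. Consequently, if $0<s\le t$ and
$\ep\ge0$, then
\begin{equation}\label{shift}
\Psi_{t,b}+\ep\mu(t)E_{t,b}=\Psi_{t,b'}\le\Psi_{s,b'},
\qquad b'=b-\kappa^{-1}\mu(t)\log(1+\ep).
\end{equation}
Thus an error in the comparison can be paid for by decreasing $b$,
without changing $M$.

\section{\textbf{Proof of Theorems \ref{main} and \ref{general}.}}

In Theorem \ref{main}, the implication (b)$\Rightarrow$(c) is
immediate, and (c)$\Rightarrow$(a) follows from Theorem
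\ref{general}(ii), which is proved in Appendix 1. It remains to
establish the local boundedness property, assuming either \eqref{D}, or
both \eqref{K} and \eqref{two}. By Lemma \ref{conditions} in Appendix
2, in either case $\mu(t)\log\nu(t)\to0$. As $\nu(t)\to0$, this implies
that for any fixed positive $C,N,c$,
\begin{equation}\label{small}
C\nu(t)^{-N}\le e^{c/\mu(t)}\qquad\text{for all sufficiently small }t.
\end{equation}

\emph{Step 1.} Near a point with $x\ne0$, the required bound follows
from Lemmas \ref{energy} and \ref{local}. Our hypotheses are preserved
by translations in $y$ and by dilations of $\R^n$. We may therefore
assume that $\Omega$ contains $\{|x|\le2,\ |y|\le4\}$, and it is enough
to bound $u$ in $\{|x|<1,\ |y|<1\}$. We use only \eqref{cacc}, which is
preserved when $u$ is multiplied by a positive constant. So we also
assume that $\|u_+\|_{L^p(\Omega)}\le1$.

Let $0<s\le1/8$. By Lemma \ref{koike}(iii), all the $f_i$ are at least
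$\nu(s)/2$ where $|x|>s-\nu(s)/2$. Hence each point with $|x_0|\ge s$
is the center of a box with
\begin{equation}\label{smallbox}
r=\gamma_i=\nu(s)/2,\qquad\Lambda=2/\nu(s),\qquad|B|\ge c\,\nu(s)^{2n}.
\end{equation}
Applying Lemma \ref{local} to $u_+$ in these boxes, with $\Theta=0$, we
find that
\begin{equation}\label{crude}
u\le C_1\nu(s)^{-3n}\quad\text{a.e. in }
\{s-\nu(s)/4<|x|\le1,\ |y|\le3\},
\end{equation}
where $C_1=C_1(n,p,a)$.

\emph{Step 2.} The constant $\kappa=\kappa(n,p,a)$ will be fixed in
Step 3. Afterwards we choose $t_0\le1/8$, depending only on $Q,p,a$,
so small that the finitely many instances of \eqref{small} used below
hold for all $t\le t_0$. Put $M=1+C_1\nu(t_0)^{-3n}$. No constant $C$
will depend on $t_0$ or $M$.

Call a pair $(t,b)$ with $0<t\le t_0$ and $b\le2$ \emph{admissible} if,
for some $\zeta>0$,
\[
u\le\Psi_{t,b}\quad\text{a.e. in }
\big\{\big||x|-t\big|<\zeta,\ |y|<3\big\}.
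\]
By \eqref{crude}, $(t_0,2)$ is admissible. For an admissible pair,
write $E=E_{t,b}$ and define
\[
v=(u-\Psi_{t,b})_+\ \text{ if }|x|<t,\qquad v=0\ \text{ if }|x|\ge t.
\]
Then $0\le v\le u_+$, and in $\{|y|<3\}$ the function $v$ vanishes near
$|x|=t$. Apply Lemma \ref{energy} with $\Psi_{t,b}+\lambda$, and with
$\eta$ multiplied by a cutoff function of $x$ which is supported in
$[-t,t]$ and equals $1$ for $|x|\le t-\zeta/2$. By \eqref{gradPsi} we
obtain
\begin{equation}\label{caccv}
\int\eta^p|\gq(v-\lambda)_+|^p\le C\int(v-\lambda)_+^p|\gq\eta|^p
+C\int_{\{v>\lambda\}}(\eta f^*E)^p
\end{equation}
for all $\lambda\ge0$ and all Lipschitz $\eta\ge0$ vanishing near
$\{|y|\ge3\}$.

We will pass from one admissible pair to another as follows. Suppose
that $0<s<t$, $\ep\ge0$, and
\begin{equation}\label{goal}
v\le\ep\,\mu(t)E\quad\text{a.e. on the part of }\{|y|\le9/4\}
\text{ where $|x|$ is close to }s .
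\end{equation}
We claim that then
\begin{equation}\label{update}
(s,b')\text{ is admissible},\qquad b'=b-\kappa^{-1}\mu(t)\log(1+\ep).
\end{equation}
For $|y|\le9/4$, the required inequality follows from \eqref{shift}.
For $9/4<|y|<3$, it follows from \eqref{crude}, because \eqref{small}
gives
\[
\Psi_{s,b'}\ge\mu(s)e^{\kappa/(4\mu(s))}\ge C_1\nu(s)^{-3n}.
\]

\emph{Step 3.} We next prove a weighted estimate for $v$. Fix an
admissible pair $(t,b)$, and evaluate $\mu_i,\mu,\nu,\delta_i$ at $t$
unless another argument is shown. Let $\rho=t-|x|$ and $|y^0|\le9/4$.
On the slab $|x|<t$ define
\[
\omega=(\rho+\nu)^{-\kappa}\,E^{-1}
\exp\Big(-\kappa\sum_{i=1}^m\frac{|y_i-y_i^0|}{\mu_i}\Big).
\]
By Lemma \ref{koike}(ii), $f_i/\mu_i\le1/\rho$ and $f^*/\mu\le1/\rho$.
Therefore
\begin{equation}\label{gradomega}
|\gq\omega|\le(m+2)\kappa\,\omega/\rho .
\end{equation}
Let $\psi(y)\in[0,1]$ equal $1$ for $|y|\le5/2$ and $0$ for
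$|y|\ge11/4$, with $|\nabla\psi|\le C$, and put $\eta=\psi\omega$. The
function $\eta v$ vanishes near $x=\pm t$. Hardy's inequality in the
variable $x$, followed by \eqref{caccv} with $\lambda=0$, gives
\[
\int\Big(\frac{\eta v}{\rho}\Big)^p
\le\Big(\frac p{p-1}\Big)^p\int|\partial_x(\eta v)|^p
\le C_2\int v^p|\gq\eta|^p+C_2\int(\eta f^*E)^p .
\]
Here all integrals are over the slab, the left side is finite, and
$C_2=C_2(n,p,a)$. Fix $\kappa$ so that $p\kappa\le1/2$ and
$C_2\big(2(m+2)\kappa\big)^p\le1/2$. By \eqref{gradomega}, the term
containing $\gq\omega$ can be absorbed on the left, and so
\begin{equation}\label{absorbed}
\int\Big(\frac{\eta v}{\rho}\Big)^p
\le C\int(\omega v|\nabla\psi|)^p+C\int(\omega f^*E)^p .
\end{equation}

Set
\[
I=\int_0^tf^*(t-\rho)^p\rho^{-p\kappa}\,d\rho .
\]
Then $I\le2$, and $I\ge\delta_1\big(\mu_1/(2\delta_1)\big)^p\ge(\nu/2)^p$
by Lemma \ref{koike}(iii). Integrating first in $y$, we see that the
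last term in \eqref{absorbed} is at most $C\nu I$. Where
$\nabla\psi\ne0$ we have $|y|-b\ge1/2$, and so
$\omega\le\nu^{-\kappa}e^{-\kappa/(2\mu)}$. Since $\|v\|_{L^p}\le1$,
\eqref{small} shows that the other term on the right is at most
$\nu^{p+1}\le C\nu I$. Hence
\begin{equation}\label{weighted}
\int_{\{|x|<t,\ |y|<5/2\}}\Big(\frac{\omega v}{\rho}\Big)^p\le C\nu I .
\end{equation}

Now let $B$ be a box with center $(x_0,y^0)$ such that
$r\gamma_i\le\mu_i$ for all $i$. Suppose that $\rho\le\delta$ on $B$,
for some number $\delta\ge\nu/2$. On $B$ we have $|y|<5/2$, and $E$ is
comparable to $E(y^0)$. On its intersection with the slab we also have
$\omega/\rho\ge c\,\delta^{-1-\kappa}E(y^0)^{-1}$. Thus
\eqref{weighted} gives
$\int_Bv^p\le C\delta^{p+p\kappa}\nu I\,E(y^0)^p$. By \eqref{caccv} and
Lemma \ref{local},
\begin{equation}\label{pointwise}
v\le C\Big\{\Lambda^n
\Big(\frac{\delta^{p+p\kappa}\,\nu I}{|B|}\Big)^{1/p}
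+r\sup_Bf^*\Big\}E\qquad\text{a.e. in }\tfrac12B .
\end{equation}
In particular, the boxes \eqref{smallbox}, with $\delta=1$, yield for
each $0<s<t$
\begin{equation}\label{crudev}
v\le C\nu(s)^{-3n}E\quad\text{a.e. in }
\{|x|>s-\nu(s)/4,\ |y|\le9/4\}.
\end{equation}

\emph{Step 4.} The proof will be complete if we find admissible pairs
$(t_j,b_j)$, $j\ge0$, starting from $(t_0,2)$, such that
\begin{equation}\label{chain}
t_j\searrow0,\qquad\mu(t_j)\le16\mu(t_{j+1}),\qquad b_j\ge3/2 .
\end{equation}
Indeed, consider the region where $t_{j+1}\le|x|<t_j$ and $|y|<1$.
There $\Psi_{t_j,b_j}\le M$, so \eqref{crudev} and \eqref{small} give
\[
u\le M+C\nu(t_{j+1})^{-3n}e^{-\kappa/(32\mu(t_{j+1}))}\le M+1
\quad\text{a.e.}
\]
Together with \eqref{crude} for $s=t_0$, this shows that $u\le M+1$
a.e. in $\{|x|<1,\ |y|<1\}$.

\emph{Step 5.} Assume \eqref{D}. Define $\tau_q$ by
$\mu(\tau_q)=2^{-q}$, and take $t_j=\tau_{q_0+j}$ with $q_0$ large. By
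\eqref{crudev}, condition \eqref{goal} holds with $t=t_j$, $s=t_{j+1}$
and $\ep=C\nu(t_{j+1})^{-3n-1}$. Thus \eqref{update} produces
admissible pairs with
\[
\sum_{j\ge0}(b_j-b_{j+1})\le C\sum_{q>q_0}2^{-q}\log\frac1{\nu(\tau_q)}.
\]
By Lemma \ref{conditions}(ii), this is at most $1/2$ when $q_0$ is
large. Hence \eqref{chain} holds, and Theorem \ref{general}(i) is
proved.

\emph{Step 6.} From now on assume \eqref{K} and \eqref{two}. Given an
admissible pair $(t,b)$, we choose the next level $s$. For the purpose
of this step, interchange $f$ and $g$, together with their
multiplicities, if this is needed to make $\mu=\mu_g\ge\mu_f$ at $t$.
No interchange is needed when $f\le g$. Thus in all cases the
multiplicity $k$ of $g$ satisfies $k\le p-1$. Let
\[
\delta=\min(\delta_f,\delta_g),
\]
so that $\nu/2\le\delta\le t$. We call $t$ \emph{regular} if
\begin{equation}\label{regular}
\delta_f\le\delta_g,\qquad\mu_f\le\mu^{2p},\qquad
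g(t-\tfrac34\delta)\ge\tfrac12g(t).
\end{equation}
Put $s=t-\frac58\delta$ if $t$ is regular, and $s=t-\frac78\delta$ if
it is not. By parts (iv) and (v) of Lemma \ref{koike},
\begin{equation}\label{halving}
\nu(s)\le\nu(t)/2,\qquad\mu(s)\ge\mu(t)/16 .
\end{equation}
We claim that \eqref{goal} holds with
\begin{equation}\label{eps}
\ep=\begin{cases}
\displaystyle C\Big(\frac1{\mu(t)}\int_s^tf^*\,dx\Big)^{\kappa}
&\text{if $t$ is regular},\\[3mm]
C\mu(t)^{-2n-1}&\text{otherwise.}
\end{cases}
\end{equation}
In both cases we apply \eqref{pointwise} to boxes with $r=\delta/8$,
centered at the points $(\pm s,y^0)$ with $|y^0|\le9/4$. We write
$\gamma_f$ and $\gamma_g$ for the two values taken by the $\gamma_i$.

Suppose first that $t$ is not regular. Then
$\frac34\delta<\rho<\delta$ on $B$. Take $\gamma_f=\mu_f/(2\delta_f)$
and $\gamma_g=\mu/(2\delta_g)$, so that $r\gamma_i\le\mu_i$. By Lemma
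\ref{koike}, on $B$ we have
\[
\mu/2\le\gamma_g\le g\le1,\qquad
\gamma_f\le f\le4(\delta_f/\delta)\gamma_f .
\]
Also $\delta_f/\delta\le2/\mu$, since either $\delta=\delta_f$ or
$\delta=\delta_g\ge\mu/2$. We may therefore take $\Lambda=8/\mu$, and
\[
|B|=c\,\delta\,\nu\,(\delta/\delta_g)^k(\delta/\delta_f)^{m-k}
\ge c\,\delta^{1+k}\nu\mu^m .
\]
As $1+k\le p$, \eqref{pointwise} gives $v\le C\mu^{-2n}E$. This is the
second case of \eqref{eps}.

Now suppose that $t$ is regular. Then $\delta=\delta_f$ and
$\frac12\delta<\rho<\frac34\delta$ on $B$. We may take
$\gamma_f=\mu_f/(2\delta)$, $\gamma_g=g(t)/2$ and $\Lambda=4$. Let
\[
\ell=\mu/g(t).
\]
By Lemma \ref{koike}(i), $\ell\le1$. By \eqref{regular} and Lemma
\ref{koike}(ii), $\delta\le\frac83\ell$. In particular
$r\gamma_i\le\mu_i$, and
\begin{equation}\label{volume}
|B|=c\,\delta\,\nu\,(\delta/\ell)^k .
\end{equation}
To estimate $I$, note that for $0<\rho<t$,
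\[
g(t-\rho)\le\mu\min(1/\ell,1/\rho),\qquad
f(t-\rho)\le\min(1,\mu_f/\rho).
\]
Since $\mu_f^{1-p\kappa}\le\mu_f^{1/2}\le\mu^p$ and $\ell\le1$, it
follows that
\[
I\le C\mu^p\ell^{1-p-p\kappa}+C\mu_f^{1-p\kappa}
\le C\mu^p\ell^{1-p-p\kappa}.
\]
Combining this with \eqref{volume} and $k\le p-1$, we obtain
\[
\frac{\delta^{p+p\kappa}\,\nu I}{|B|}
\le C\mu^p\Big(\frac\delta\ell\Big)^{p-1-k+p\kappa}
\le C\mu^p\Big(\frac\delta\ell\Big)^{p\kappa}.
\]
For the last term in \eqref{pointwise} we have
\[
r\sup_Bf^*\le\delta g(t)+\min(\delta,\mu_f)
\le\mu\,\frac\delta\ell+\delta^\kappa\mu_f^{1-\kappa}
\le C\mu\Big(\frac\delta\ell\Big)^\kappa .
\]
Hence $v\le C(\delta/\ell)^\kappa\mu E$ a.e. in $\frac12B$. Finally,
$g\ge g(t)/2$ on $[s,t]$, so
$\delta/\ell=\delta g(t)/\mu\le C\mu^{-1}\int_s^tf^*\,dx$. This proves
\eqref{eps}.

\emph{Step 7.} Starting from $(t_0,2)$, use Step 6 and \eqref{update}
repeatedly to define admissible pairs $(t_j,b_j)$, and let $\ep_j$ be
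the corresponding numbers \eqref{eps}. By \eqref{halving},
$\nu(t_j)\le2^{-j}$, and the first two parts of \eqref{chain} hold. To
verify the third, we group the indices into the sets
\[
J_q=\{j\ge0:\ 2^{-q-1}<\mu(t_j)\le2^{-q}\},\qquad q\ge q_0\ge1,
\]
where $q_0$ is determined by $0\in J_{q_0}$. For $j\in J_q$,
\eqref{small} gives $2^j\le1/\nu(t_j)\le\exp(2^{q+1})$. Therefore
\begin{equation}\label{count}
\#J_q\le C2^q .
\end{equation}

Suppose that $j\in J_q$ and $t_j$ is not regular. We use the labels
chosen for $t_j$ in Step 6, and Lemma \ref{koike}(iv).
\begin{itemize}
\item If the first condition in \eqref{regular} fails, then
$\mu_g(t_{j+1})\le\mu_g(t_j)/2$, and $\mu_g(t_j)>2^{-q-1}$.
\item If the first holds and the second fails, then
$\mu_f(t_{j+1})\le\mu_f(t_j)/2$, and $\mu_f(t_j)>2^{-2p(q+1)}$.
\item If the third fails, then $g(t_{j+1})\le g(t_j)/2$, and
$g(t_j)\ge\mu(t_j)>2^{-q-1}$.
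\end{itemize}
Whichever labels were chosen, one of the four monotone sequences
$f(t_j)$, $g(t_j)$, $\mu_f(t_j)$, $\mu_g(t_j)$ is thus at least halved
at a moment when its value lies in $[2^{-2p(q+1)},1]$. This can happen
at most $Cq$ times. For each such $j$, \eqref{eps} gives
$\log(1+\ep_j)\le Cq$.

For the regular indices, let $T$ be the largest $t_j$ with $j\in J_q$.
By Lemma \ref{koike}(ii),
\[
\sum_{j\in J_q}\int_{t_{j+1}}^{t_j}f^*\,dx\le\int_0^Tf^*\,dx
\le\int_0^1\min\big(1,2^{-q}/\rho\big)\,d\rho\le Cq2^{-q}.
\]
Hence \eqref{eps}, \eqref{count} and H\"older's inequality yield
\[
\sum_{j\in J_q,\ t_j\text{ regular}}\ep_j
\le C(\#J_q)^{1-\kappa}q^\kappa\le Cq\,2^{(1-\kappa)q}.
\]
Adding the two contributions, we conclude from \eqref{update} that
\[
\sum_{j\ge0}(b_j-b_{j+1})
\le C\sum_{q\ge q_0}2^{-q}\big(q^2+q2^{(1-\kappa)q}\big)
\le C\sum_{q\ge q_0}q^22^{-\kappa q}.
\]
If $t_0$ is small enough, then $q_0$ is so large that the right side is
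at most $1/2$. Thus \eqref{chain} holds, and Step 4 gives the local
boundedness property. $\qquad\Box$

\section{\textbf{Appendix 1}}

Here we prove Theorem \ref{general}(ii). Separation of variables is the
usual source of counterexamples in this subject; see \cite{M1,KRSS2}.
Since \eqref{model} is nonlinear when $p\ne2$, we use it to build
subsolutions and then apply a comparison argument.

\textbf{Proof of Theorem \ref{general}(ii):} By Lemma
\ref{conditions}(i), there are $c_0>0$ and $t_j\to0$ such that
\begin{equation}\label{fails}
\log\frac1{\nu(t_j)}\ge\frac{c_0}{\mu(t_j)} .
\end{equation}
After passing to a subsequence and permuting the $y_i$, we may assume
that $\mu(t_j)=\mu_1(t_j)$. Let $\Omega=(-R,R)^n$, where $R\le1$ will
be chosen below, and discard those $t_j$ which exceed $R$.

\emph{Claim 1:} For each $t=t_j$, there is a Lipschitz weak subsolution
$w\ge0$ of \eqref{model} in $\Omega$ such that
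\begin{equation}\label{wbounds}
\|w\|_{W^{1,p}_Q(\Omega)}^p\le C\nu\mu^{-p-1},\qquad
\max_{|x|<t}w(x,0)\ge e^{-CR/\mu}.
\end{equation}

Let $S>0$ and $\lambda_p$ be the first Dirichlet eigenfunction and
eigenvalue of the one-dimensional $p$-Laplacian on $(-1,1)$. Thus
$(|S'|^{p-2}S')'=-\lambda_pS^{p-1}$, and we normalize by
$S(0)=\max S=1$. Put $V(x)=\lambda_p\sum_{i\ge2}(f_i(x)/\mu_i)^p$, and
define $\beta>0$ by
\[
(p-1)\beta^p=\min_{0\ne\phi\in W_0^{1,p}(-t,t)}
\frac{\int\big(|\phi'|^p+V|\phi|^p\big)\,dx}{\int f_1^p|\phi|^p\,dx}.
\]
By the direct method, the minimum is attained at some $\phi\ge0$ with
$\max\phi=1$. This function belongs to $C^1[-t,t]$ and satisfies
\[
(|\phi'|^{p-2}\phi')'=\big(V-(p-1)\beta^pf_1^p\big)\phi^{p-1}.
\]
To bound $\beta$, insert $\min(\rho,\delta_1)$, where $\rho=t-|x|$, in
the quotient. By parts (ii) and (iii) of Lemma \ref{koike}, the
numerator is at most $C\delta_1$ and the denominator is at least
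$c\mu^p\delta_1$. Hence $\beta\le C/\mu$.

Extend $\phi$ and $S$ by zero. Their derivatives are nonnegative at the
left endpoints and nonpositive at the right ones. Hence their equations
hold on $\R$ as distributional inequalities, with $\ge$ in place of
$=$. Define
\[
w(x,y)=\phi(x)\,e^{\beta(y_1-R)}\prod_{i\ge2}S(y_i/\mu_i).
\]
In the sense of distributions, the left side of \eqref{model} for $w$
is at least
\[
\Big[\big(V-(p-1)\beta^pf_1^p\big)+(p-1)\beta^pf_1^p-V\Big]w^{p-1}=0 .
\]
Thus $w$ is a weak subsolution. We have
$\int(|\phi'|^p+V\phi^p)\,dx\le C\beta^p$ and
$\prod_{i\ge2}\mu_i=\nu/\mu$, and \eqref{wbounds} follows.

Write $w_j$ for this function and $\nu_j=\nu(t_j)$. By \eqref{fails},
$1/\mu(t_j)\le c_0^{-1}\log(1/\nu_j)$. Choose $R$ so that
$CR/c_0\le1/(8p)$, with $C$ as in \eqref{wbounds}. Then, for large $j$,
the functions $W_j=\nu_j^{-1/(4p)}w_j$ satisfy
\begin{equation}\label{Wbounds}
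\|W_j\|_{W^{1,p}_Q(\Omega)}\le\nu_j^{1/(4p)},\qquad
\max_{|x|<t_j}W_j(x,0)\ge\nu_j^{-1/(8p)}.
\end{equation}
Pass to a subsequence for which $\Phi=\sum_jW_j$ converges in
$W^{1,p}_Q(\Omega)$. On $(W^{1,p}_Q)_0(\Omega)$ we have
\begin{equation}\label{poinc}
\|\psi\|_{L^p}\le2R\,\|\psi_x\|_{L^p},
\end{equation}
and this space is reflexive, being isomorphic to a closed subspace of
$L^p(\Omega)^{n+1}$. The convex functional
$\int_\Omega\big(|u_x|^p+\sum_if_i^p|u_{y_i}|^p\big)$ therefore has a
minimizer $u$ on $\Phi+(W^{1,p}_Q)_0(\Omega)$, and $u$ is a weak
solution of \eqref{model}.

\emph{Claim 2:} $u\ge W_j$ a.e. in $\Omega$ for every $j$.

Choose $\psi_l\in\Lip_0(\Omega)$ converging to $u-\Phi$. For $l\ge j$,
the functions $\big(W_j-\sum_{i\le l}W_i-\psi_l\big)_+$ belong to
$\Lip_0(\Omega)$, and they converge to $\psi=(W_j-u)_+$. Hence
$\psi\in(W^{1,p}_Q)_0(\Omega)$. Use $\psi$ as a test function for both
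$W_j$ and $u$, and subtract. Since $z\mapsto|z|^{p-2}z$ is strictly
increasing, we get $\psi_x=0$ a.e. Then $\psi=0$ by \eqref{poinc}.

Each $W_j$ is continuous. Claim 2 and \eqref{Wbounds} thus show that
$u$ is essentially unbounded in every neighborhood of the origin.
$\qquad\Box$

\section{\textbf{Appendix 2}}

We finish with the forms of \eqref{K} and \eqref{D} that were used
above.

\begin{lem}\label{conditions}
(i) Condition \eqref{K} holds if and only if $\mu(t)\log\nu(t)\to0$ as
$t\to0^+$.

(ii) Condition \eqref{D} implies \eqref{K}. It also implies that
$\sum_q2^{-q}\log(1/\nu(\tau_q))<\infty$, where $\mu(\tau_q)=2^{-q}$
and the sum is over large $q$.
\end{lem}

\textbf{Proof:} (i) For $t\le1$ we have $\nu(t)\le f_i(t)\le1$, so the
condition on $\nu$ implies \eqref{K}. Conversely, assume \eqref{K} and
put $s=t+\mu(t)$. Since $\mu$ is $1$-Lipschitz, $\mu(s)\le2\mu(t)$.
Also $\mu_i(s)\ge(s-t)f_i(t)=\mu(t)f_i(t)$. Hence
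\[
\mu(s)\log\frac1{\mu_i(s)}
\le2\mu(t)\Big(\log\frac1{\mu(t)}+\log\frac1{f_i(t)}\Big)
\longrightarrow0\qquad\text{as }t\to0^+ .
\]
The map $t\mapsto s$ is an increasing homeomorphism of $(0,\infty)$.
Summing over $i$ proves (i).

(ii) As $f_i$ is monotone,
$\mu(t)|\log f_i(t)|\le\int_0^t|\log f_i|\,d\mu$, which gives
\eqref{K}. Next, $\tau_q-\tau_{q+1}\ge2^{-q-1}$ because $\mu$ is
$1$-Lipschitz, and so $\mu_i(\tau_q)\ge2^{-q-1}f_i(\tau_{q+1})$.
Therefore
\[
2^{-q}\log\frac1{\mu_i(\tau_q)}\le(q+1)2^{-q}
+4\int_{\tau_{q+2}}^{\tau_{q+1}}|\log f_i|\,d\mu .
\]
Summing over $q$ and $i$ completes the proof. $\qquad\Box$

\end{document}
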